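\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\sE}{\mathscr E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\osc}{\operatorname{osc}_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[Optimal regularity for degenerate obstacle problems]
{Optimal regularity of the tangential gradient for degenerate elliptic obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J70, 35J86; Secondary 35B65, 35R35}
\keywords{Degenerate elliptic operator; Feller ratio; Heston operator; Modulus of continuity; Obstacle problem}

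\begin{abstract}
The Heston operator is the basic example of an elliptic operator on a half-space whose symbol vanishes linearly at the boundary and whose drift points inward. Solutions to its obstacle problem have bounded gradient, but the gradient can be discontinuous at the boundary. We prove that its tangential part is always continuous and find the optimal modulus. The result holds in every dimension, for H\"older coefficients, with no convexity or non-degeneracy assumption on the obstacle. According as the Feller ratio is below, equal to, or above one, the modulus is an explicit power, an explicit exponential in the square root of the logarithm, or a negative power of the logarithm. We also prove the weighted $C^{1,1}$ estimate for Lipschitz obstacles with a one-sided weighted Hessian bound, which answers two questions of Daskalopoulos and Feehan.
\end{abstract}

\maketitle
\tableofcontents

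\section{Introduction}

In \cite{DF}, Daskalopoulos and Feehan studied the obstacle problem
\begin{equation}\label{obst}
\min\{-Lu-f,\ u-\psi\}=0
\end{equation}
on domains in the upper half-plane, where $-L$ is the \emph{Heston operator},
\begin{equation}\label{heston}
Lu=\frac y2\left(u_{xx}+2\varrho\sigma u_{xy}+\sigma^2u_{yy}\right)+\Big(c_0-q-\frac y2\Big)u_x+\kappa(\theta-y)u_y-c_0u,
\end{equation}
with $\sigma\ne0$, $|\varrho|<1$, $\kappa,\theta>0$ and $c_0,q\ge0$. Their main theorem bounds $Du$ and $yD^2u$ up to $\{y=0\}$. It gives no modulus of continuity for $Du$ there. In fact, Kim, Jeon and Oh \cite[Appendix A]{KJO} have shown that $Du$ can be discontinuous at a boundary point, so the conclusion of \cite{DF} has to be read as the pair of bounds just stated. In this article we determine how much continuity remains.

We work in $\HH=\R^{n-1}\times(0,\infty)$, $n\ge2$, with points $X=(x,y)$. Let
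\[
Q_r(x_0)=\{|x-x_0|<r,\ 0\le y<r\},\qquad Q_r=Q_r(0),
\]
and let $\Gamma_0=Q_1\cap\{y=0\}$. We consider the class of operators proposed in \cite[\S1.1]{DF},
\[
Lu=y\tr(aD^2u)+b\cdot Du-cu.
\]
For some $\alpha\in(0,1)$ and $\nu,\Lambda>0$, we assume
\begin{equation}\label{coeff}
\|(a,b,c)\|_{C^\alpha_s(\bar Q_1)}\le\Lambda,\qquad a\ge\nu\,\mathrm{Id}\ \text{ on }Q_1,\qquad b^n\ge\nu\ \text{ on }\Gamma_0.
\end{equation}
The weighted H\"older spaces and the notion of solution are described in \S\ref{sec:spaces}. No boundary data are prescribed on $\Gamma_0$, and $c$ may have either sign.

Two functions on $\Gamma_0$ govern the regularity. They are the \emph{Feller ratio} and the size of the \emph{tangential drift},
\[
\beta=\frac{b^n}{a^{nn}},\qquad \mu=\Big(\frac{b\cdot a^{-1}b}{a^{nn}}-\beta^2\Big)^{1/2}.
\]
For $0<\beta<1$ and $m\in\R$, define $\gamma(\beta,m)\in(0,1-\beta)$ by
\begin{equation}\label{gamma}
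\cot\big(\pi\gamma(\beta,m)\big)=\frac{\exp(\pi m)-\cos\pi\beta}{\sin\pi\beta}.
\end{equation}
This number decreases in $m$ and equals $(1-\beta)/2$ at $m=0$. Let $\bar\beta=\sup_{\Gamma_0}\beta$ and $\bar\mu=\sup_{\Gamma_0}\mu$. If $\bar\beta<1$, let $\gamma=\inf_{\Gamma_0}\gamma(\beta,\mu)$. With $\ell(t)=\log(2/t)$, set
\begin{equation}\label{omega}
\omega(t)=
\begin{cases}
t^{\min\{\gamma,\,\alpha/2\}},&\bar\beta<1,\\[3pt]
\ell(t)^{1/2}\exp\Big(-\sqrt{\dfrac{2\,\ell(t)}{1+\exp(\pi\bar\mu)}}\,\Big),&\bar\beta=1,\\[8pt]
\ell(t)^{-1/(\bar\beta-1)},&\bar\beta>1.
\end{cases}
\end{equation}

\begin{thm}[Optimal regularity]\label{main}
Assume \eqref{coeff}, and if $\bar\beta<1$ assume $\alpha\ne2\gamma$. Let $u\in C(\bar Q_1)$ solve \eqref{obst} in $Q_1$, with $f\in C^\alpha_s(\bar Q_1)$ and $\psi\in C^{2+\alpha}_s(\bar Q_1)$. Then $D_xu$ extends continuously to $Q_{1/2}$, and for all distinct $P,P'\in Q_{1/2}$,
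\[
|D_xu(P)-D_xu(P')|\le C\Big(\|u\|_{C(\bar Q_1)}+\|f\|_{C^\alpha_s(\bar Q_1)}+\|\psi\|_{C^{2+\alpha}_s(\bar Q_1)}\Big)\,\omega(|P-P'|).
\]
The constant $C$ depends only on $n,\alpha,\nu,\Lambda,\bar\beta,\bar\mu$ and, if $\bar\beta<1$, on $\gamma$.
\end{thm}

Since $\gamma<1/2$, the exact exponent $\gamma$ is reached for every $\alpha\in(2\gamma,1)$. The next result shows that smoother data give nothing more.

\begin{thm}[Sharpness]\label{sharp}
Let $L$ be any operator \eqref{heston}, or any operator $y\Delta+\beta\partial_y+m\cdot D_x$ with constant $\beta>0$ and $m\in\R^{n-1}$. If $\beta<1$, take $\omega(t)=t^\gamma$. Then \eqref{obst}, with $\psi=0$ and constant $f$, has a solution near the origin such that
\[
\limsup_{X\to0}\frac{|D_xu(X)-D_xu(0)|}{\omega(|X|)}>0.
\]
\end{thm}

The weighted estimate of \cite{DF} itself needs much less from the obstacle.

\begin{thm}[Weighted $C^{1,1}$ estimate]\label{c11}
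Assume \eqref{coeff}. Let $f\in C^\alpha_s(\bar Q_1)$, and let $\psi$ be Lipschitz with $yD^2\psi\ge-\Theta\,\mathrm{Id}$ in the sense of distributions, where $\Theta\geq0$. If $u\in C(\bar Q_1)$ solves \eqref{obst} in $Q_1$, then
\[
\|Du\|_{L^\infty(Q_{1/2})}+\|yD^2u\|_{L^\infty(Q_{1/2})}\le C\Big(\|u\|_{C(\bar Q_1)}+\|f\|_{C^\alpha_s(\bar Q_1)}+\|\psi\|_{C^{0,1}(\bar Q_1)}+\Theta\Big),
\]
with $C=C(n,\alpha,\nu,\Lambda)$.
\end{thm}

Remark \ref{sobolev} and a covering argument give the following.

\begin{cor}[The Heston operator]
Let $u$ be as in \cite[Theorem 1.1]{DF}, with $c_0=0$ now allowed. Let $\omega$ be given by \eqref{omega} with
\[
\bar\beta=\frac{2\kappa\theta}{\sigma^2},\qquad \bar\mu=\frac{2\,|\sigma(c_0-q)-\varrho\kappa\theta|}{\sigma^2\sqrt{1-\varrho^2}},
\]
and assume $\alpha\ne2\gamma$ if $\bar\beta<1$. Then $u_x$ locally has modulus of continuity $C\omega$ up to the degenerate boundary.
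\end{cor}

\begin{rmk}[Regularity of the obstacle]
Theorem \ref{c11} replaces the $C^{1,1}$ norm of $\psi$ in the estimate of \cite{DF} by the weighted norm, as asked in \cite[Remark 1.5]{DF}. It also applies to the put payoff $\max\{E-\exp x,0\}$, as suggested in \cite[\S1.1]{DF}.
\end{rmk}

\begin{rmk}[Earlier work]
The closest result is that of Kim, Jeon and Oh \cite{KJO}. They find the exact rate at which the exercise boundary of the perpetual Heston put approaches $\{y=0\}$, using the monotonicity and convexity of that value function. The three regimes, the equation \eqref{gamma} and the constant $1+\exp(\pi m)$ appear in their rates. What is new here is an a priori estimate for \emph{every} solution, in every dimension, with no information about the coincidence set. Shahgholian and Yeressian \cite{SY} proved tangential contact of the free boundary for a related equation, which corresponds to $\beta>1$ and $\mu=0$. Exponents that depend on a drift or on a direction occur in nonlocal problems in \cite{FR,DRSV}.
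\end{rmk}

The mechanism behind \eqref{omega} is as follows. A horizontal slope near a contact point forces a thin layer of contact over half of the boundary. Tangential derivatives vanish on this layer, and its capacity determines how fast they decay. To make this precise we show that, at small scales, the tangential gradient points in a single direction up to a power error. We then compare with barriers in two variables.

Several tools are adapted from earlier work. The growth estimates in \S\ref{sec:c11} follow Caffarelli \cite{Caf}, as in \cite{DF}. Tangential semiconvexity is used as in Athanasopoulos and Caffarelli \cite{AC}. The classification of convex limits by blow-down and a boundary Harnack argument follows Caffarelli, Ros-Oton and Serra \cite{CRS}. Our barrier proofs of boundary Harnack inequalities are in the spirit of \cite{Caf,DS}.

\subsection{Generalizations}
When $\bar\beta<1$ and $\alpha=2\gamma$, Theorem \ref{main} gives every exponent below $\gamma$, and we do not decide the endpoint. Sharpness is claimed only for the operators in Theorem \ref{sharp}. We do not treat parabolic problems; see \cite{JKO} for the finite-maturity put.

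\subsection{Outline of the article}
Section \ref{sec:spaces} contains the definitions and \S\ref{sec:linear} the linear estimates. Theorem \ref{c11} is proved in \S\ref{sec:c11}. In \S\ref{sec:model} we study the problem with frozen coefficients, and in \S\ref{sec:sup} we prove the key bounds at contact points. Theorems \ref{main} and \ref{sharp} are proved in \S\ref{sec:proof} and \S\ref{sec:sharp}.

\subsection{Notation}
The letters $e,e',\xi$ denote horizontal vectors, and $B_r(P)$ is a Euclidean ball. The \emph{base} of a set is its intersection with $\{y=0\}$. We write $\bar\alpha=\alpha/2$, $\delta_\xi v(x,y)=v(x+\xi,y)-v(x,y)$, and
\[
\osc(v;S)=\sup\{v(x,y)-v(x',y):(x,y),(x',y)\in S\}.
\]
Constants $C$ and $c$ may change from line to line. From \S\ref{sec:linear} on, the letters $\kappa,\theta,\sigma,q$ no longer refer to \eqref{heston}.

\section{Weighted H\"older spaces and viscosity solutions}\label{sec:spaces}

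Following Daskalopoulos and Hamilton \cite{DH}, let
\[
s(X,X')=\frac{|X-X'|}{\sqrt y+\sqrt{y'}+\sqrt{|X-X'|}}.
\]
The space $C^\alpha_s$ is the H\"older space for $s$, and $u\in C^{2+\alpha}_s$ means that $u,Du,yD^2u\in C^\alpha_s$. On bounded sets, $C^\alpha\subset C^\alpha_s\subset C^{\bar\alpha}$. Functions in $C^{2+\alpha}_s$ satisfy $yD^2u=0$ on the base. The rescaling $u(x_0+rx,ry)/r$ preserves the form of $L$. It multiplies the $C^\alpha_s$ seminorms of $a$ and $b$ by $r^{\bar\alpha}$, and it multiplies $c$ by $r$.

Equations and inequalities are understood in the viscosity sense \cite{CIL} on relatively open subsets of $\bar\HH$. Test functions are $C^2$ up to the base, and the inequalities are required at touching points on the base too. For a locally bounded function that is discontinuous, or is defined only for $y>0$, we use the appropriate semicontinuous envelope.

\begin{rmk}[Sobolev solutions]\label{sobolev}
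The solutions in \cite{DF} are continuous, lie locally in $W^{2,2}$ for $y>0$, and satisfy $\int y^{\beta-1}|Du|^2<\infty$ locally. They are viscosity solutions. For $y>0$ this is Bony's maximum principle. Failure at a point of the base would give a test function $\varphi$ and a small constant $k$ such that $z=\pm(u-\varphi)+k$ has a nonzero, compactly supported positive part on which $Lz>0$. Multiply by $z^+y^{\beta-1}\exp(-2\kappa y/\sigma^2)$ and integrate over $\{y>\delta\}$. The term in $z_x$ integrates to zero, and the boundary term tends to zero along a sequence $\delta\to0$. The remaining terms are nonpositive, a contradiction.
\end{rmk}

\section{Harnack and Schauder estimates}\label{sec:linear}

Put $L'=L+c$. In the next lemma we assume that $a,b$ are bounded, $a\ge\nu\,\mathrm{Id}$ and $b^n\ge\nu/2$ on $Q_4$. This holds after rescaling any small cylinder. Fix $C_0\ge1$ such that, for all these operators,
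\begin{equation}\label{C0}
L'(|x|^2-C_0y)\le-1\quad\text{on }\bar Q_1.
\end{equation}
For $y>0$ we use the Krylov--Safonov weak Harnack inequality and local maximum principle \cite[Theorems 9.20 and 9.22]{GT}, which also hold for viscosity solutions.

\begin{lem}[Barrier and Harnack estimates]\label{harnack}
Let $z$ be bounded, and continuous for $y>0$. Let $k\ge0$.
\begin{enumerate}
\item[(a)] If $L'z\ge-k$ in $Q_1$ and $0\le y\le\eta<1$, then
\[
z(0,y)\le\sup_{|x|<1}z^+(x,\eta)+C_0\eta\Big(\sup_{Q_1}z^++k\Big).
\]
\item[(b)] If $L'z\ge-k$ and $z\le ky^{-N}$ in $Q_1$, then $z\le C_Nk$ in $Q_{1/2}$.
\item[(c)] If $z\ge0$ and $L'z\le0$ in $Q_4$, and $z\ge1$ on a subset of $Q_1$ of measure $\delta>0$, then $z\ge c_\delta>0$ in $Q_1$.
\item[(d)] If $z\ge0$ and $L'z\le k$ in $Q_4$, and $L'z\ge-k$ where $z>k$, then $\sup_{Q_1}z\le C(\inf_{Q_1}z+k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), compare $z$ on $\{|x|<1,\,y<\eta\}$ with
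\[
\sup z^+(\cdot,\eta)+(\sup z^++k)\big(|x|^2+C_0(\eta-y)\big).
\]
Now fix $\eta=1/(2C_0)$. For (b), let $S(t)=\sup_{Q_t}z^+$. Part (a), on cylinders of radius $t'-t$, gives
\[
S(t)\le\tfrac12S(t')+Ck(t'-t)^{-N}\quad\text{for }\tfrac12\le t<t'<1.
\]
Iterating along radii whose gaps decrease geometrically, with ratio close to one, gives (b).

For (c), the weak Harnack inequality gives $z\ge t_\delta>0$ on $\{|x|<2,\ \eta\le y\le1\}$. Apply (a) to $t_\delta-z$.

For (d), the weak Harnack inequality for $z$ and the local maximum principle for $\max\{z,k\}$ give $\sup z\le C(\inf z+k)$ on balls whose radius is a small multiple of their height. Let $T=z(0,1)$. Chains of such balls give $z\le C(T+k)y^{-N}$ in $Q_2$, so $\sup_{Q_1}z\le C(T+k)$ by (b). They also give $z\ge t:=cT-Ck$ on $\{|x|<2,\ \eta\le y\le1\}$. Applying (a) to $t-z$ yields $T\le C(\inf_{Q_1}z+k)$.
\end{proof}

By the usual decay of oscillation, (d) shows that such a function $z$ with $|L'z|\le k$ is H\"older continuous up to the base.

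We use two results of Feehan and Pop \cite[Theorems 1.1 and 1.6]{FP} for operators obeying \eqref{coeff}. First, \eqref{schauder} below holds a priori for $u\in C^{2+\alpha}_s$. Second, on a slab $S=\{0<y<\tau\}$ and for $F\in C^\alpha_s(\bar S)$, the equation $L'U=F$ has a solution $U\in C^{2+\alpha}_s(\bar S)$ that vanishes on $\{y=\tau\}$.

\begin{prop}[Regularity and Schauder estimate]\label{prop-schauder}
If $u\in C(\bar Q_1)$ solves $Lu=F\in C^\alpha_s(\bar Q_1)$ in $Q_1$, then
\begin{equation}\label{schauder}
\|u\|_{C^{2+\alpha}_s(\bar Q_{1/2})}\le C\big(\|u\|_{C(\bar Q_1)}+\|F\|_{C^\alpha_s(\bar Q_1)}\big).
\end{equation}
\end{prop}

\begin{proof}
Only local regularity at the base has to be shown. We first note that $C^1$ test functions may be used there. Suppose $L'z\ge F$, $z(0)=l(0)$ and $z\le l+o(|X|)$, with $l$ affine. If $b(0)\cdot Dl<F(0)$, then $\varphi=l+\delta(|x|^2/r+y)$ satisfies $L'\varphi<F$ in $Q_r$ for small $\delta$ and $r$. But $z-\varphi$ attains a maximum in $Q_r$ when $r$ is small, a contradiction.

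By Lemma \ref{harnack}, $u\in C^{\alpha'}$ locally for some $\alpha'\in(0,\alpha]$. Interior estimates then give $yDu\in C^{\alpha'}$, with zero trace. Let $\zeta\ge0$ be a cutoff supported in a small cylinder. Extend the coefficients to a thin slab on which $b^n\ge\nu/2$. Then $L'(\zeta u)=\tilde F$ with $\tilde F\in C^{\alpha'}_s$. Let $U$ be the slab solution for $\tilde F$. The maximum principle, applied to
\[
\pm(\zeta u-U)+\delta\big(Cy-\sqrt{1+|x|^2}\big),
\]
gives $\zeta u=U$ as $\delta\to0$. Hence $u$ and $yDu$ are locally Lipschitz, and we can repeat the argument with $\alpha'=\alpha$.
\end{proof}

\section{The weighted $C^{1,1}$ estimate}\label{sec:c11}

\begin{proof}[Proof of Theorem \ref{c11}]
Normalize the sum of the data to be one. Let $\sE=\{u=\psi\}$ be the coincidence set, and let $P_0=(x_0,y_0)\in\sE\cap Q_{3/4}$.

\step{Step 1 (Linear growth)}
Let $r>y_0$ be small. The function $z=u-\psi(P_0)+Cr$ is nonnegative in $Q_{4r}(x_0)$ and satisfies $L'z\le C$. Where $z>2Cr$ we have $u>\psi$, and so $L'z\ge-C$. Lemma \ref{harnack}(d) gives
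\begin{equation}\label{lin}
|u-u(P_0)|\le Cr\quad\text{in }Q_r(x_0).
\end{equation}

\step{Step 2 (Quadratic growth)}
Let $0<r\le y_0/16$ and $k=r^2/y_0$. The function $\psi+C|X-P_0|^2/y_0$ is convex in $B_{4r}(P_0)$. Let $l$ be a supporting affine function at $P_0$, so that $|Dl|\le C$. Then $z=u-l+Ck$ is nonnegative in $B_{4r}(P_0)$, and
\[
z(P_0)=Ck,\qquad y^{-1}L'z\le C/y_0.
\]
The weak Harnack inequality bounds an $L^\epsilon$ average of $z$ on $B_{3r}(P_0)$ by $Ck$. The convex function $\psi-l+C|X-P_0|^2/y_0$ lies between $0$ and $z+Ck$. By the local maximum principle it is at most $Ck$ in $B_{2r}(P_0)$. Thus $u>\psi$ wherever $z>C'k$ in that ball, for a suitable $C'$. The local maximum principle for $\max\{z,C'k\}$ now gives
\begin{equation}\label{quad}
|u-l|\le Cr^2/y_0\quad\text{in }B_r(P_0).
\end{equation}

\step{Step 3 (Conclusion)}
Let $P=(x,y)\notin\sE$, let $P_0$ be a nearest point of $\sE$, and let $\rho=|P-P_0|$. We claim that $|Du(P)|+y|D^2u(P)|\le C$. If $\rho$ exceeds a fixed small constant, this follows from Proposition \ref{prop-schauder} or from interior Schauder estimates. If $\rho\le y/50$, apply the interior estimate to $u-l$ in $B_\rho(P)$ and use \eqref{quad}. Otherwise \eqref{lin} gives $|u-u(P_0)|\le C\rho$ in $B_\rho(P)\cap\bar\HH$. We then apply the interior estimate in $B_{\min\{\rho,y\}/2}(P)$ if $y\ge\rho/4$, and \eqref{schauder} in $Q_{\rho/2}(x)$ if $y<\rho/4$.

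Together with \eqref{quad}, these estimates show that at every point $P$ with $y>0$ there is an affine function $l_P$ with $|Dl_P|\le C$ and $|u-l_P|\le C|X-P|^2/y$ in $B_{cy}(P)$. The theorem follows.
\end{proof}

\section{The model obstacle problem}\label{sec:model}

In this section
\[
L_0=y\Delta+\beta\partial_y+m\cdot D_x,
\]
where $(\beta,m)$ is constant and lies in a compact set with $0<\beta\le\bar\beta$ and $|m|\le\bar\mu$. If $\bar\beta<1$, we also require $\gamma\le\gamma(\beta,|m|)$. All constants are uniform in $(\beta,m)$, and \eqref{C0} is assumed for $L_0$. A \emph{subsolution} is a function with $L_0z\ge0$. Put
\[
I(t)=\int_{\min\{t,1\}}^1s^{-\beta}\,ds.
\]
A locally Lipschitz function that is a weak subsolution for $y>0$ is a subsolution up to the base. Indeed, $L_0I(y)=0$ for $y<1$, and subtracting $\delta I(y)$ moves any local maximum off the base.

We record two more consequences of barriers. If $z_j$ are uniformly bounded subsolutions in $Q_{R+1}$ that converge locally uniformly for $y>0$ to $z$, then Lemma \ref{harnack}(a), with $\eta\to0$, gives
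\begin{equation}\label{pass}
\limsup_j\,\sup_{Q_R}z_j\le\sup_{Q_{R+1}\cap\HH}z^+.
\end{equation}
If $\beta<1$, the function $\mathcal B=|x|^2-C_0y+(C_0+1)y^{1-\beta}$ satisfies $L_0\mathcal B\le0$ in $Q_1\cap\HH$. So if $z\in C(\bar Q_R)$ is a subsolution for $y>0$, and $z\le k$ on the base with $k\ge0$, then
\begin{equation}\label{PL}
z(X)\le k+\mathcal B(X/R)\sup_{Q_R}z^+.
\end{equation}

A \emph{model solution} is a continuous solution of $\min\{g-L_0v,\,v\}=0$ for a constant $g>0$. By Theorem \ref{c11} it is locally Lipschitz, it is $C^{1,1}$ locally for $y>0$, and $L_0v=g\chi_{\{v>0\}}$ a.e. If $v,v'$ are model solutions with the same $g$, then $(v-v')^+$ is a subsolution. Hence $(\delta_\xi v)^\pm$ and $(\partial_ev)^\pm$ are subsolutions.

The model solutions that depend only on $y$ will be called \emph{profiles}. They are $gy/\beta+k$ with $k\ge0$, and $g\phi_h$ with $h>0$, where
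\[
\phi_h(y)=\frac1\beta\int_0^y\big(1-(h/t)^\beta\big)^+dt.
\]
Every profile $\phi$ is convex, with $0\le\phi'\le g/\beta$. There is a profile with any prescribed nonnegative value at a given positive height. For $h\le1$ and $y\le1$,
\begin{equation}\label{deficit}
y\,\fa(h)\le\frac y\beta-\phi_h(y)\le\fa(h),\qquad\text{where }\ \fa(h):=\frac{h+h^\beta I(h)}\beta.
\end{equation}
The function $\fa$ is increasing, and $\fa(2h)\le2^\beta\fa(h)$.

\subsection{Horizontal estimates}
It is essential that the constants in the next lemma do not depend on $g$.

\begin{lem}[Horizontal Lipschitz and semiconvexity bounds]\label{horiz}
There is $\eta_0\in(0,1)$ such that the following holds. If $v$ is a model solution in $Q_1$ and $\Omega=\osc(v;Q_1)$, then for some profile $\phi$,
\[
|v-\phi|\le4\Omega,\qquad|D_xv|\le C\Omega,\qquad D_x^2v\ge-C\Omega\,\mathrm{Id}\qquad\text{in }Q_{\eta_0}.
\]
If moreover $v(0,y_0)=0$, then $v(0,y)\le gy/\beta+C\Omega(y+y_0)$ for $y,y_0\le\eta_0$.
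\end{lem}

\begin{proof}
Let $\eta=1/(2C_0)$, and choose $\phi$ with $\phi(\eta)=v(0,\eta)$. Let $k=\sup_{y\le\eta}|v-\phi|(0,y)$. The comparison in Lemma \ref{harnack}(a) gives $k\le\Omega+(k+\Omega)/2$. Hence $|v-\phi|\le4\Omega$ in $Q_\eta$.

Caccioppoli's inequality for $(v-\phi)^\pm$ bounds the $L^2$ average of $|D_xv|$ by $C\Omega/y$ on balls of height $y$ and radius comparable to $y$. The local maximum principle for $(\partial_ev)^\pm$ gives $|D_xv|\le C\Omega/y$. Lemma \ref{harnack}(b) improves this to $|D_xv|\le C\Omega$ in a smaller cylinder.

Caccioppoli's inequality for $(\partial_ev)^\pm$ now bounds the $L^2$ averages of $|D_x^2v|$ by $C\Omega/y$. The function
\[
h^{-2}\big(2v-v(\cdot+he)-v(\cdot-he)\big)^+
\]
is a subsolution, because $L_0v=g$ where it is positive. It is dominated by an average of horizontal translates of $|D_x^2v|$. The same two steps bound it by $C\Omega$.

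Finally, apply the first inequality in $Q_r$ with $r=C(y+y_0)$, where $\osc(v;Q_r)\le C\Omega r$. Since $\phi(y)\le\phi(y_0)+gy/\beta$ for every profile, the last assertion follows after decreasing $\eta_0$.
\end{proof}

\begin{lem}[Thickness of the coincidence set]\label{thick}
There is $C_1$ such that the following holds. Let $\eta\le1/C_1$. Let $v\ge0$ be Lipschitz on $\{|x|\le1,\ 0\le y\le\eta\}$ and locally $C^{1,1}$ for $y>0$. Put $w=v-gy/\beta$, and let $A>0$.
\begin{enumerate}
\item[(a)] Suppose $L_0v\ge g\ge C_1A$ on $\{v>0\}$, $w\le A$ and $g\fa(h)\le A$. If $w\le-C_1A\eta-g\fa(h)$ on $\{y=\eta\}$, then $v(0,y)=0$ for $y\le\min\{h,\eta\}$.
\item[(b)] Suppose $L_0v\le g$, $w\ge-A$ and $g\eta\,\fa(h)\ge2A$. Then $v(0,y)>0$ for $h<y\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|L_0(|x|^2)|\le C'$. For (a) use the upper barrier $(g-3C'A)\phi_h+3A|x|^2$. For (b) use the lower barrier $(g+2C'A)\phi_h-2A|x|^2$. By \eqref{deficit}, each lies on the correct side of $v$ on the top and on the lateral boundary. Each satisfies the required differential inequality wherever it lies on the wrong side of $v$, so the maximum principle applies.
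\end{proof}

\begin{lem}[Smallness of the horizontal slope]\label{small}
For each $\delta>0$ there is $r>0$ such that a model solution in $Q_1$ with a zero in $Q_r$ satisfies $|D_xv|\le\delta g$ in $Q_r$.
\end{lem}

\begin{proof}
Take $g=1$. Lemma \ref{harnack}(d) and Theorem \ref{c11} give $|Dv|\le C$ in $Q_{1/8}$. If the lemma fails, there are $v_j$, unit vectors $e_j\to e$ and radii $r_j\to0$ such that $v_j$ has a zero in $Q_{r_j}$ and
\[
S_j(r):=\sup_{Q_r}(\partial_{e_j}v_j)^+\ge\delta\quad\text{for }r\ge r_j.
\]
Since $S_j$ is monotone and bounded, there are $\rho_j\ge\sqrt{r_j}$ with $S_j(4\rho_j)-S_j(\rho_j)\to0$. A subsequence of $v_j(\rho_jX)/\rho_j$ converges to a function $v\ge0$ with $v(0)=0$. By Lemma \ref{harnack}(c), the rescalings of $S_j(4\rho_j)-(\partial_{e_j}v_j)^+$ tend to zero in measure in $Q_1$. Hence $\partial_ev\ge\delta$ there, and $v(-e/2,0)<0$. This is a contradiction.
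\end{proof}

\subsection{Blow-up limits}
Let $(\rho,\theta)$ be polar coordinates in the $(x\cdot e,y)$ half-plane, and let $m_e=m\cdot e$. On functions of these variables, with $\mathsf D=\rho\partial_\rho$,
\begin{equation}\label{polar}
\rho L_0=\sin\theta\,(\mathsf D^2+\partial_\theta^2)+(\beta\sin\theta+m_e\cos\theta)\mathsf D+(\beta\cos\theta-m_e\sin\theta)\partial_\theta.
\end{equation}
In particular $G=\rho^{-\beta}\exp(m_e\theta)$ solves $L_0G=0$ for $\rho>0$.

\begin{prop}[A horizontal slope forces contact]\label{blowup}
Let $v_j$ be model solutions in $Q_{T_j}$, where $T_j\to\infty$, with parameters $(\beta_j,m_j)\to(\beta,m)$ and $g_j$. Suppose $v_j(0,y_j)=0$ with $y_j\to0$. Suppose also that, for some $H$ and $\lambda\in(0,1)$,
\[
\osc(v_j;Q_1)\ge\tfrac12,\qquad\osc(v_j;Q_R)\le HR^{1+\lambda}\quad(1\le R\le T_j).
\]
Assume one of the following:
\begin{enumerate}
\item[(i)] $D_xv_j-|D_xv_j|e\to0$ locally uniformly in $\HH$, for a unit vector $e$;
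\item[(ii)] $\lambda<1-\beta$.
\end{enumerate}
Then the following holds along a subsequence, with the given $e$ in case (i) and with some unit vector $e$ in case (ii). If $F\subset\{x\cdot e<0\}$ is compact and $g_j\fa(h_j)\to0$, then $v_j=0$ on $F\times[0,h_j]$ for large $j$.
\end{prop}

\begin{proof}
\step{Step 1 (Compactness)}
Lemma \ref{small} gives $g_j\to\infty$. Put $w_j=v_j-g_jy/\beta_j$. Fix $R\ge1$. For large $j$, Lemma \ref{horiz} gives, in $Q_R$,
\[
|D_xv_j|\le CR^\lambda,\qquad D_x^2v_j\ge-CR^{\lambda-1}\mathrm{Id},\qquad w_j\le C_R.
\]
It also gives $w_j(0,y)\le C(y+y_j)$ for $y\le1$. Moreover, $w_j$ is within $C_R$ of a convex nonincreasing function of $y$ whose value at $0$ is bounded. So, along a subsequence, either $w_j\to-\infty$ locally uniformly in $\HH$, or $w_j$ is locally bounded in $\bar\HH$. In the first case Lemma \ref{thick}(a) gives the conclusion for every compact $F$.

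In the second case the zeros of $v_j$ in $Q_R$ have height at most $C_R/g_j$. Hence $w_j\to w$ smoothly in $\HH$, with $L_0w=0$ and $w(0,y)\le Cy$ for $y\le1$. By \eqref{pass}, $D_xw\not\equiv0$. The functions $(\partial_\xi w)^\pm$ are subsolutions up to the base.

\step{Step 2 (Conclusion when $D_xw=|D_xw|e$)}
This covers case (i). The solution $\partial_ew$ is positive in $\HH$. Fix $\sigma$ with $\max\{0,1-\beta\}<\sigma<1$. For small $y>0$, the function $y^\sigma-|x-x_1|^2$ is a subsolution in $\{|x-x_1|<1\}$. Comparison gives $\partial_ew\ge cy^\sigma$ locally near the base. Hence
\[
w\le Cy-cy^\sigma
\]
for small $y$ and for $x$ near $F$. Apply Lemma \ref{thick}(a), rescaled to small balls centered on $F$, with a sufficiently small fixed $\eta$. This gives the conclusion.

It remains to prove that $D_xw=|D_xw|e$ for some $e$ in case (ii).

\step{Step 3 (A cone of monotonicity)}
Along a subsequence, $v_j(\cdot,0)$ converges locally uniformly to a convex function $u_0\ge0$ with $u_0(0)=0$. Let $Z=\{u_0=0\}$. By the last part of Lemma \ref{horiz}, every limit of zeros of $v_j$ lies in $Z\times\{0\}$. Away from this set, $w$ is therefore a solution up to the base, with trace $u_0$.

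We claim that the recession cone $Z_\infty$ of $Z$ has interior points. Let $S(R)=\sup_{Q_R\cap\HH}|D_xw|$ and fix $\lambda'\in(\lambda,1)$. Since $S(R)/R^{\lambda'}\to0$, there are $R_k\to\infty$ with
\[
S(RR_k)\le2R^{\lambda'}S(R_k)\quad\text{for all }R\ge1.
\]
A subsequence of $D_xw(R_kX)/S(R_k)$ converges, off $Z_\infty\times\{0\}$, to a solution $W$. By \eqref{pass}, $W\not\equiv0$.

Suppose $Z_\infty\subset\{x\cdot e'=0\}$. The function $G$ for the direction $e'$ is infinite on $\{x\cdot e'=0,\ y=0\}$. Adding $\pm\delta G$ and letting $\delta\to0$ shows that the locally bounded function $W$ is a solution across this set. It grows sublinearly, so by \eqref{schauder} it is a constant $p\ne0$. But then the nonnegative, uniformly locally Lipschitz functions $u_0(R_kx)/(R_kS(R_k))$ converge to $p\cdot x$. This is impossible, and the claim follows.

If $-e\in Z_\infty$, then $u_0$ is nondecreasing in the direction $e$. Apply \eqref{PL} to $(\delta_{te}v_j)^-$, for $t>0$, and let $j\to\infty$ and then $R\to\infty$. Since $\lambda<1-\beta$, we get $\partial_ew\ge0$. Thus the closed convex cone
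\[
\mathcal C=\{e:\partial_ew\ge0\text{ in }\HH\}
\]
has an interior point $e_0$. As $|D_xw|\le C\partial_{e_0}w$, we have $\partial_{e_0}w>0$.

\step{Step 4 (Boundary Harnack inequality)}
Suppose $z=\partial_ew$ and $z'=\partial_{e'}w$ are both positive. We claim that, with $c$ independent of $R$,
\begin{equation}\label{bhp}
z/z(0,R)\ge c\,z'/z'(0,R)\quad\text{in }Q_R\cap\HH.
\end{equation}
By scaling, assume $R=1$ and $z(0,1)=z'(0,1)=1$. Let $\eta=1/(4C_0)$. Harnack chains and Lemma \ref{harnack}(b) give $z'\le C$ in $Q_4$, and $z\ge c$ on $T=\{|x|\le3,\ \eta\le y\le2\}$. So for a vector $\xi=Ce-ce'$ we have $\partial_\xi w\ge-1/2$ in $Q_4\cap\HH$ and $\partial_\xi w\ge2$ on $T$.

By \eqref{pass}, for large $j$ and then small $h>0$, the function $Y=h^{-1}\delta_{h\xi}v_j$ satisfies $Y\ge-1$ on $\bar Q_2$ and $Y\ge1$ on $\{|x|\le2,\ y=\eta\}$. Also $Y\ge0$ where $v_j=0$, and $Y$ is a supersolution where $v_j>0$. For $|x_1|<1$, the function
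\[
B=2\big(C_0\beta_jv_j/g_j-|x-x_1|^2\big)
\]
is a subsolution in $\{v_j>0,\ |x-x_1|<1,\ y<\eta\}$. Since $\beta_jv_j/g_j\to y$ locally uniformly, $B\le Y$ on the relative boundary of this set, and hence inside it. Thus $Y(x_1,y)\ge0$ for $y\le\eta$. Letting $h\to0$ and $j\to\infty$ gives \eqref{bhp}.

Use \eqref{bhp} at the point $(0,1)$ with $z$ and $z'$ interchanged, and then let $R\to\infty$. This gives $z\ge c'z'$ in $\HH$ for some $c'>0$. Take $e'=e_0$. We find that every $e\in\mathcal C$ with $\partial_ew\not\equiv0$ is an interior point of $\mathcal C$. So $\partial\mathcal C$ lies in the proper subspace $\{e:\partial_ew\equiv0\}$. This subspace separates $e_0$ from $-e_0$, so it is a hyperplane. Hence $D_xw=|D_xw|e$ for a unit vector $e$.
\end{proof}

\subsection{Barriers}
Let $\Sigma_e=\{x\cdot e\le0,\ y=0\}$.

\begin{lem}[The slit barrier]\label{slit}
Suppose $\bar\beta<1$, and let $\gamma_e=\gamma(\beta,m_e)\ge\gamma$. There is a continuous function $\Phi_e$ of $(x\cdot e,y)$, homogeneous of degree $\gamma_e$, which is a positive solution off $\Sigma_e$ and vanishes on $\Sigma_e$. It satisfies $0\le\delta_{he}\Phi_e\le h^{\gamma_e}$ for $h>0$. Moreover, for some $\kappa>0$:
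\begin{enumerate}
\item[(a)] If $z\le1$ is a subsolution in $Q_1\setminus\Sigma_e$ and $z\le0$ on $\Sigma_e$, then $z\le C\Phi_e$ in $Q_{3/4}$.
\item[(b)] If $z_1,z_2\ge0$ are two such functions, continuous for $y>0$ and with $z_1z_2=0$ there, then
\[
\sup_{Q_r\cap\HH}z_1\cdot\sup_{Q_r\cap\HH}z_2\le Cr^{2\gamma+3\kappa}\quad\text{for }r\le1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $s=x\cdot e$. For $0<\lambda<1-\beta$, put
\begin{equation}\label{Phi}
\Phi^\lambda(s,y)=\int_0^\infty\big[t^{-\beta}-G(s+t,y)\big]t^{\lambda+\beta-1}\,dt.
\end{equation}
This function is continuous, homogeneous of degree $\lambda$, and a solution off $\Sigma_e$. Clearly $\Phi^\lambda(1,0)>0$. Split the integral at $t=1$ and use the reflection formula for the Gamma function. With $\mathrm B$ the Beta function, we get
\begin{equation}\label{Phi-slit}
\begin{aligned}
\Phi^\lambda(-1,0)&=-\exp(\pi m_e)\,\mathrm B(\lambda+\beta,1-\beta)-\mathrm B(-\lambda,1-\beta)\\
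&=\mathrm B(\lambda+\beta,1-\beta)\big[\cos\pi\beta+\sin\pi\beta\cot\pi\lambda-\exp(\pi m_e)\big].
\end{aligned}
\end{equation}
This vanishes for $\lambda=\gamma_e$ and is negative for $\lambda>\gamma_e$. Let $\Phi_e=\Phi^{\gamma_e}/\Phi^{\gamma_e}(1,0)$, whose trace is $(s^+)^{\gamma_e}$. Since $\gamma_e<1-\beta$, letting $R\to\infty$ in \eqref{PL} gives $\Phi_e\ge0$ and the bounds on $\delta_{he}\Phi_e$. Positivity follows from the strong maximum principle.

We use the following sign principle, with $\eta=1/(2C_0)$. Let $Y\ge-1$ be a supersolution in $Q_1$ off a closed subset of the base, and let $Y\ge0$ on that subset. If $Y\ge1$ on $\{y=\eta\}$, then $Y\ge2(C_0y-|x|^2)$ for $y\le\eta$, by \eqref{C0}. In particular $Y(0,y)\ge0$ for $y\le\eta$. Applying this to $C\Phi_e-z$ on cylinders of radius $1/4$ gives (a).

For (b), let $N_i(r)=\sup_{Q_r\cap\HH}z_i/\Phi_e$, so that $N_i(1/2)\le C$. For each $r\le1/2$, one of the $z_i$ vanishes on at least half of the ball $B_{r/8}(0,r/2)$. For this $i$, the weak Harnack inequality gives
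\[
N_i(r)\Phi_e-z_i\ge cN_i(r)r^{\gamma_e}\quad\text{on }\{|x|\le3r/4,\ \eta r/4\le y\le r/2\}.
\]
The sign principle, applied to a multiple of $(1-c')N_i(r)\Phi_e-z_i$ with $c'$ small, gives $N_i(r/2)\le(1-c')N_i(r)$. Thus $N_1(r)N_2(r)\le Cr^{3\kappa}$ for some $\kappa>0$.
\end{proof}

\begin{lem}[The cusp barrier]\label{cusp}
Suppose $\bar\beta\ge1$. Let $K\ge0$ and $A(\rho)=\omega(\rho)\ell(\rho)^{-K}$. There is $K_1=K_1(K)$ with the following property. Define $\tau(\rho)$ and the cusp $\mathcal K$ by
\begin{equation}\label{tau}
\fa(\tau(\rho))=K_1\omega(\rho),\qquad\mathcal K=\{\pi-\theta\le\tau(\rho)\}\cup\{\rho=0\}.
\end{equation}
For small $\rho$ there is a function $\Psi(\rho,\theta)$ with $L_0\Psi\le0$ and $0\le\Psi\le2A$ off $\mathcal K$. Moreover, $\Psi/A\to1$ as $\rho\to0$, uniformly for $\theta$ in compact subsets of $[0,\pi)$.
\end{lem}

\begin{proof}
Let $\varpi=\sin^{\beta-1}\theta\,\exp(-m_e\theta)$ and $q=\beta\sin\theta+m_e\cos\theta$. Write $I$ for $I(\pi-\theta)$. The angular part of \eqref{polar} is $\varpi^{-1}\partial_\theta(\varpi\sin\theta\,\partial_\theta)$. It has the right inverse
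\[
\mathcal SF(\theta)=\int_0^\theta\frac1{\varpi(t)\sin t}\int_0^t\varpi(t')F(t')\,dt'\,dt,
\]
and $\mathcal SF$ is smooth at $\theta=0$ when $F$ is. Put $\chi=\mathcal Sq$ and $\zeta=\mathcal S(1+I)$. The function $\varpi(1+I)$ is integrable, and
\[
J:=\int_0^\pi\varpi q=\Big(\beta+\frac{m_e^2}\beta\Big)\int_0^\pi\sin^\beta\theta\,\exp(-m_e\theta)\,d\theta>0.
\]
Expanding at $\theta=\pi$ gives
\begin{equation}\label{chi}
cI-C\le\chi\le C(1+I),\qquad0\le\zeta\le C(1+I).
\end{equation}
If $\beta\le1$, it also gives $\chi=J\exp(\pi m_e)I+O(1)$. At $\beta=1$ we have $J=1+\exp(-\pi m_e)$. Since $J$ is Lipschitz in $\beta$ and $(1-\beta)I\le1$, it follows that
\begin{equation}\label{chi1}
\chi=\big(1+\exp(\pi m_e)\big)I+O(1)\quad\text{for }\beta\le1.
\end{equation}

Let $p=\mathsf DA/A$, $J_*=1+\exp(\pi\bar\mu)$ and $\ell_0=\sqrt{2\ell/J_*}$. If $\bar\beta>1$, then $p$ is a constant multiple of $1/\ell$. If $\bar\beta=1$, then $1/p=J_*\ell_0+O(1)$. In both cases $p\to0$ and $\mathsf Dp,\mathsf D^2p=O(p^2)$. Define
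\begin{equation}\label{Psi}
\Psi_\pm=A\big(1-p\chi\mp K_2p^2\zeta\big).
\end{equation}
In $\rho L_0\Psi_\pm$, the two terms $q\,\mathsf DA$ cancel. The other terms coming from $A-\chi\mathsf DA$ are $O(p^2A(1+I))$. The last term of \eqref{Psi} contributes $\mp K_2p^2A(1+I)(1+O(p))$. So for large $K_2$ and small $\rho$,
\begin{equation}\label{LPsi}
\pm\rho L_0\Psi_\pm\le-p^2A(1+I).
\end{equation}
Take $\Psi=\Psi_+$. Only its nonnegativity remains to be checked. Off $\mathcal K$ we have $I\le I(\tau)$.

Suppose $\bar\beta>1$. Then $I(\tau)\le C\fa(\tau)^{1-\bar\beta}$, uniformly for $\beta\le\bar\beta$. For $\beta\ge(1+\bar\beta)/2$, this follows from $\fa\le C\tau$ and $I\le C\tau^{1-\bar\beta}$. For smaller $\beta$, it follows from $\fa\le C\tau^{\min\{\beta,1\}}\ell(\tau)$ and $I\le\tau^{-(\beta-1)^+}\ell(\tau)$. Thus $pI(\tau)\le CK_1^{1-\bar\beta}$, and $\Psi\ge0$ if $K_1$ is large.

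Suppose $\bar\beta=1$. Then
\[
I(\tau)-\beta\log\frac1\tau=\int_0^{\log(1/\tau)}\big(\exp((\beta-1)t)-\beta\big)\,dt\le\log\frac1\beta.
\]
Hence $\fa(\tau)\le C(1+I(\tau))\exp(-I(\tau))$. Since $\omega$ is a constant multiple of $\ell_0\exp(-\ell_0)$, we get $I(\tau)\le\ell_0-\log K_1+C$ for small $\rho$. By \eqref{chi1}, $\Psi/A\ge p(J_*\log K_1-C)$, which is positive for large $K_1$.
\end{proof}

\subsection{Reduction to one horizontal direction}

\begin{lem}[Alignment of the tangential gradient]\label{align}
There are $\kappa,\theta_0\in(0,1)$ such that the following holds. Let $v$ be a model solution in $Q_1$ with $|D_xv|\le1$, and let $0<r<1$.
\begin{enumerate}
\item[(a)] There is a unit vector $e$ with $\big|D_xv-|D_xv|e\big|\le Cr^\kappa$ in $Q_r\cap\HH$.
\item[(b)] Suppose $\bar\beta<1$. Suppose that for each $\rho\in[r,1]$ there is a unit vector $e_\rho$ such that $v(x,0)=0$ whenever $|x|<\rho$ and $x\cdot e_\rho\le-\theta_0\rho$. Then $r^\kappa$ may be replaced by $r^{\gamma+\kappa}$ in (a).
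\end{enumerate}
\end{lem}

\begin{proof}
Fix a unit vector $e'$, and let $z_\pm=(\partial_{e'}v)^\pm$. Put $\Pi(\rho)=\sup z_+\cdot\sup z_-$, with suprema over $Q_\rho\cap\HH$. One of $z_\pm$ vanishes on at least half of $Q_{\rho/4}$. So Lemma \ref{harnack}(c) gives $\Pi(\rho/4)\le(1-c)\Pi(\rho)$, and hence $\Pi(r)\le Cr^{2\kappa}$.

In case (b), \eqref{PL} for difference quotients shows that $z_\pm$ tend to zero on the base where $|x|<\rho$ and $x\cdot e_\rho<-\theta_0\rho$. Apply Lemma \ref{slit}(b) in $Q_{\rho/2}(-2\theta_0\rho e_\rho)$. For small $\theta_0$ it gives
\[
\Pi(\theta_0\rho)\le C\theta_0^{2\gamma+3\kappa}\Pi(\rho)\le\theta_0^{2\gamma+2\kappa}\Pi(\rho).
\]
Hence $\Pi(r)\le Cr^{2\gamma+2\kappa}$.

Let $\delta$ be the square root of the bound for $\Pi(r)$, and let $S$ be the closure of $D_xv(Q_r\cap\HH)$. For every unit vector $e'$, either $p\cdot e'\le\delta$ for all $p\in S$, or $p\cdot e'\ge-\delta$ for all $p\in S$. Choose $p_0\in S$ of maximal length and let $e=p_0/|p_0|$; if $p_0=0$ there is nothing to prove. Suppose $p\in S$ makes an angle $\vartheta>0$ with $e$, and take $e'$ in the direction of $e-p/|p|$. Then
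\[
p_0\cdot e'=|p_0|\sin(\vartheta/2),\qquad p\cdot e'=-|p|\sin(\vartheta/2).
\]
Therefore $\big|p-|p|e\big|=2|p|\sin(\vartheta/2)\le2\delta$.
\end{proof}

We shall use the following consequence. If $\big|D_xv-|D_xv|e\big|\le\delta$ in $Q_r\cap\HH$, then in $Q_r$,
\begin{equation}\label{mono}
v(x,y)\le v(x',y)+2\delta r\quad\text{whenever }(x-x')\cdot e\le0.
\end{equation}

\section{Supremum bounds}\label{sec:sup}

Assume the hypotheses of Theorem \ref{main}, with the sum of the norms of the data equal to one. Put $v=u-\psi$. Theorem \ref{c11} bounds $Dv$ and $yD^2v$ locally. Let $r_*$ be a small fixed radius, and let $P_0=(x_0,y_0)\in\sE\cap Q_{3/4}$ with $y_0<r_*$.

Make an affine change of variables that preserves $y$, sends $P_0$ to $(0,y_0)$, and transforms $a(x_0,0)$ into $a^{nn}(x_0,0)\,\mathrm{Id}$. After division by $a^{nn}(x_0,0)$, the frozen operator is $L_0$, with $\beta=\beta(x_0)$ and $|m|=\mu(x_0)$. Horizontal directions remain horizontal. Since $f+L\psi\in C^{\bar\alpha}$, there is a bounded constant $g_0$ such that, for $y_0<r\le r_*$,
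\begin{equation}\label{almost}
L_0v\le g_0+Cr^{\bar\alpha}\ \text{ a.e. in }Q_r,\qquad L_0v\ge g_0-Cr^{\bar\alpha}\ \text{ a.e. in }Q_r\cap\{v>0\}.
\end{equation}
Let $\lambda=\min\{\gamma,\bar\alpha\}$ if $\bar\beta<1$, and $\lambda=1/2$ otherwise. We choose $r_*$ so that $\omega$ is increasing and $\omega(t)/t^\lambda$ is nonincreasing on $(0,r_*]$.

\begin{lem}[Approximation by model solutions]\label{freeze}
For $y_0<r\le r_*$ there is a model solution $v^r$ in $Q_r$, with $g\le C$ and $|g-g_0|\le Cr^{\bar\alpha}$, such that
\[
v-Cr^{1+\bar\alpha}\le v^r\le v.
\]
In particular $v^r(0,y_0)=0$.
\end{lem}

\begin{proof}
Let $g=g_0+2Cr^{\bar\alpha}$, with $C$ as in \eqref{almost}. Since $v$ has a minimum at $(0,y_0)$, we have $g>0$. For the model problem, $v$ is a supersolution and $v-3Cr^{\bar\alpha}(r-y)/\beta$ is a subsolution. Let $v^r$ be the supremum of all subsolutions of this problem that lie below $v$. By Perron's method \cite[\S4]{CIL}, it is a possibly discontinuous solution. It is continuous for $y>0$, by lifting with solutions of the classical obstacle problem in small balls. Since $0\le L_0v^r\le g$, Lemma \ref{harnack}(d) gives continuity up to the base.
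\end{proof}

The next proposition is the main step. Put $E(r)=r^{-1}\osc(v;Q_r)$.

\begin{prop}[Horizontal growth near the degenerate boundary]\label{key}
There is $M$ such that $E(r)\le M\omega(r)$ for $My_0\le r\le r_*$.
\end{prop}

\begin{proof}
Suppose not. For each large $j$ there is then a problem of the above kind, with contact point $(0,y_j)$, such that $E(r)>j\omega(r)$ for some $r\in[jy_j,r_*]$. We mostly omit the index $j$. The function $E$ is continuous and uniformly bounded, so there is a largest $r_j$ with $E(r_j)=j\omega(r_j)$. Fix a large $K$, and let $R_j$ be the smallest radius above $r_j$ with $E(R_j)=j\omega(R_j)/K$. Then $R_j\to0$. Since $rE(r)$ is nondecreasing,
\begin{equation}\label{window}
E\le j\omega\ \text{ on }[r_j,r_*],\qquad E\ge j\omega/K\ \text{ on }[r_j,R_j],\qquad R_j\ge\sqrt K\,r_j.
\end{equation}
In this proof $C$ does not depend on $K$, and $j$ is large depending on $K$.

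From \eqref{window} we obtain the following.

\smallskip
\noindent$(*)$ \emph{Fix $N\ge1$. Let $\rho_j\in[r_j,NR_j]$, and let $S_j\le r_*$ satisfy $S_j/\rho_j\to\infty$ and $S_j^{1+\bar\alpha}=o(j\rho_j\omega(\rho_j))$. Then a subsequence of the functions $v^{S_j}(\rho_jX)/(\rho_jE(\rho_j))$ satisfies the common hypotheses of Proposition \ref{blowup}, with $g_j\le C/E(\rho_j)$.}
\smallskip

As $\rho_j$ is arbitrary, conclusions drawn from $(*)$ hold for large $j$ simultaneously at all the radii in question.

\step{Case 1 ($\bar\beta\ge1$)}
Write $r=r_j$. Choose $\kappa_1>0$ with $(1-\kappa_1)(1+\bar\alpha)\ge1+\kappa_1$. Let $\tilde v=v^S$ with $S=r^{1-\kappa_1}$, so that $|v-\tilde v|\le Cr^{1+\kappa_1}$. Put $\kappa_2=\kappa\kappa_1/8$. Lemmas \ref{horiz} and \ref{align}(a) give a unit vector $e$ with
\begin{equation}\label{al1}
\big|D_x\tilde v-|D_x\tilde v|e\big|\le Cr^{4\kappa_2}\quad\text{in }Q_{r^{1-\kappa_1/2}}\cap\HH.
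\end{equation}
Let $R=\min\{R_j,r^{1-\kappa_2}\}$. Take $A,\tau,\mathcal K,\Psi$ from Lemma \ref{cusp}, for this $K$ and $e$.

The modulus $\omega$ decays more slowly than any power. So $(*)$ and \eqref{al1} allow us to apply Proposition \ref{blowup}(i) at every radius $t\in[r,R]$. As $\fa(2\tau(2t))/E(t)\le CK_1K/j\to0$, we obtain
\begin{equation}\label{wedge}
\tilde v(-te,y)=0\quad\text{for }r\le t\le R,\ \ y\le2t\tau(2t).
\end{equation}

Let $R'=\eta_0R/2$, and consider the subsolution $z=r^{-1}(\delta_{re}\tilde v)^+$. By Lemma \ref{horiz}, $z\le k:=CE(R)$ in $\bar Q_{R'}$. Let $\mathcal K'=\mathcal K-3re$. If $(x,y)\in\mathcal K'\cap\bar Q_{R'}$, then $t=-(x\cdot e+r)$ and $y$ are as in \eqref{wedge}. By \eqref{al1} and \eqref{mono},
\[
z\le Cr^{4\kappa_2}R/r\le Cr^{3\kappa_2}\quad\text{on }\mathcal K'\cap\bar Q_{R'}.
\]
On this set we also have $y\le CK_1\omega(R)R$.

In $\{|x|<R',\ y<R'/(2C_0)\}\setminus\mathcal K'$, compare $z$ with the supersolution
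\[
k\left[\frac{C\,\Psi(X+3re)}{A(R)}+2\Big(\frac{|x|^2}{R'^2}-\frac{C_0y}{R'}\Big)+CK_1\omega(R)\right]+Cr^{3\kappa_2}.
\]
The bracket is at least $1$ on the lateral boundary, by its second term. It is at least $1$ on the top, by its first term. It is nonnegative on $\partial\mathcal K'$, by its third term. Hence, in $Q_{2r}$,
\[
z\le CE(R)\left[\frac{A(r)}{A(R)}+\frac{r^2}{R^2}+K_1\omega(R)\right]+Cr^{3\kappa_2}\le CE(R)\frac{A(r)}{A(R)}.
\]
In the last step we used that $A$ is slowly varying, and that $\omega(R)^2=o(\omega(r))$ because $R\le r^{1-\kappa_2}$ with $\kappa_2<1/2$.

For $|x|,|x'|<r$, \eqref{mono} gives $\tilde v(x,y)\le\tilde v(x'+2re,y)+Cr^{1+4\kappa_2}$. Two applications of the bound for $z$ therefore give $E(r)\le CE(R)A(r)/A(R)$. Thus
\[
1\le C\,\frac{E(R)}{j\omega(R)}\Big(\frac{\ell(R)}{\ell(r)}\Big)^K\le C\max\big\{K^{-1},(1-\kappa_2/2)^K\big\},
\]
where the two alternatives correspond to $R=R_j$ and $R=r^{1-\kappa_2}$. This is false for large $K$.

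\step{Case 2 ($\bar\beta<1$ and $\bar\alpha<\gamma$)}
Fix a large $N$. Let $\rho_j=Nr_j$ and $\tilde v=v^{S_j}$, with $S_j=j^{1/4}\rho_j$. Note that $S_j\to0$, since $r_j\le Cj^{-2}$. By $(*)$ and Proposition \ref{blowup}(ii), $\tilde v$ vanishes on the base over $\{|x|\le\rho_j,\ x\cdot e\le-r_j\}$ for some $e$. Apply Lemma \ref{slit}(a) to the functions $(\partial_{e'}\tilde v)^+$, with the slit $\Sigma_e-2r_je$. It gives $|D_x\tilde v|\le Cj\omega(\rho_j)N^{-\gamma}$ in $Q_{r_j}$. Hence $1\le CN^{\bar\alpha-\gamma}+o(1)$, which is false for large $N$.

\step{Case 3 ($\bar\beta<1$ and $\gamma<\bar\alpha$)}
Replace $v$ by $v(R_jX)/(jR_j^{1+\gamma})$, and put $\bar r=r_j/R_j\le K^{-1/2}$. Then
\[
E(r)\le r^\gamma\ \ (r\ge\bar r),\qquad E(r)\ge r^\gamma/K\ \ (\bar r\le r\le1),\qquad E(\bar r)=\bar r^\gamma,\qquad E(1)=1/K.
\]
The contact point has height at most $\bar r/j$, and $|v-v^S|\le CS^{1+\bar\alpha}/j$. These statements hold for radii up to $r_*/R_j$, which exceeds $j$.

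\smallskip\noindent\emph{Alignment at every scale.}
We claim that there are $\kappa_2\in(0,\bar\alpha-\gamma)$, numbers $\sigma=\sigma_j\to0$, and unit vectors $e(r)$ for $\bar r\le r\le1$, such that
\begin{equation}\label{al3}
v(x,y)\le v(x',y)+\sigma r^{1+\gamma+\kappa_2}\quad\text{in }Q_{4r},\ \text{ if }(x-x')\cdot e(r)\le0.
\end{equation}
Let $\kappa_1=(\bar\alpha-\gamma)/3$, and fix a large $N$. Put $S=r(N/r)^{\kappa_1}\le N$ and $\tilde v=v^{j^{1/4}S}$. Then
\[
|v-\tilde v|\le Cj^{-1/2}Nr^{1+\gamma+\kappa_1}.
\]
By $(*)$ and Proposition \ref{blowup}(ii), for large $j$ the function $\tilde v$ has the contact property of Lemma \ref{align}(b) at all radii in $[r,S]$. Also $|D_x\tilde v|\le CS^\gamma$ in $Q_S$. That lemma bounds the alignment error in $Q_{4r}$ by
\[
CS^\gamma(r/S)^{\gamma+\kappa}=Cr^\gamma(r/N)^{\kappa\kappa_1}.
\]
Now use \eqref{mono}, and let $N\to\infty$ slowly with $j$. This proves \eqref{al3} with $\kappa_2=\kappa\kappa_1$.

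\smallskip\noindent\emph{A fixed direction.}
Let $\bar r\le r\le r'\le\min\{2r,1\}$, and suppose $\vartheta=|e(r')-e(r)|/2>0$. Let $\xi$ be the unit vector in the direction of $e(r')-e(r)$, so that $\xi\cdot e(r')=\vartheta=-\xi\cdot e(r)$. Suppose $|x|,|x'|<r$ and $|x-x'|\le\vartheta r$. Apply \eqref{al3} at radius $r'$ to the pair $x,x+r\xi$, and at radius $r$ to the pair $x+r\xi,x'$. We get $v(x,y)-v(x',y)\le C\sigma r^{1+\gamma+\kappa_2}$. Chaining $C/\vartheta$ such steps and using $E(r)\ge r^\gamma/K$ gives $\vartheta\le CK\sigma r^{\kappa_2}$. With $e=e(\bar r)$, summation yields
\[
|e(r)-e|\le CK\sigma r^{\kappa_2}.
\]
Lemma \ref{horiz}, applied to $v^{\bar r}$, gives $v(0,0)=o(\bar r^{1+\gamma})$. Hence there are $\sigma'=\sigma'_j\to0$, with $\sigma'\ge1/j$, such that for $\sigma_r=\sigma'(r^{\kappa_2}+(\bar r/r)^{\kappa_2})$,
\begin{equation}\label{half}
v(x,0)\le\sigma_rr^{1+\gamma}\quad\text{if }|x|\le2r\text{ and }x\cdot e\le-\sigma_rr.
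\end{equation}

\smallskip\noindent\emph{Iteration.}
Put
\[
h_r=r\sqrt{\sigma_r},\qquad\epsilon_r=\sigma_r^{\gamma/2},\qquad z_r=h_r^{-1}\delta_{h_re}v.
\]
Then $h_r$ increases with $r$, and the sum of $\epsilon_r$ over dyadic radii in $[\bar r,1]$ tends to zero. We claim that, for $r=2^{-i}\eta_0\ge4\bar r$ with $i\ge2$,
\begin{equation}\label{induct}
z_r\le r^\gamma\big(N_r\Phi_e(X/r)+C_2\epsilon_r\big)\quad\text{in }Q_r,\qquad N_r\le C/K+o(1).
\end{equation}

Assume the first inequality at radius $r$, with $N_r\le1$. Let $\tilde v=v^{2r/\eta_0}$, and consider the subsolution $\tilde z=h_{r/2}^{-1}(\delta_{h_{r/2}e}\tilde v)^+$. We have
\[
|v-\tilde v|\le C\sigma_rr^{1+\gamma},\qquad\partial_e^2\tilde v\ge-Cr^{\gamma-1}\ \text{ in }Q_{2r}.
\]
Difference quotients of a convex function increase with the step. Hence, in $Q_r$,
\[
z_{r/2}-C\epsilon_rr^\gamma\le\tilde z\le z_r^++C\epsilon_rr^\gamma.
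\]
Let $\Sigma^*=\Sigma_e-2h_re$ and $\Phi^*=\Phi_e((X+2h_re)/r)$. By Lemma \ref{slit},
\[
0\le\Phi^*-\Phi_e(X/r)\le C\epsilon_r.
\]
By \eqref{half}, $\tilde z\le C\epsilon_rr^\gamma$ on $\Sigma^*\cap Q_r$. Thus
\[
r^{-\gamma}\tilde z-N_r\Phi^*-C\epsilon_r
\]
is a subsolution off $\Sigma^*$, is nonpositive on $\Sigma^*$, and is at most $(C_2+C)\epsilon_r$. By Lemma \ref{slit}(a), it is at most $C(C_2+C)\epsilon_r\Phi^*$ in $Q_{r/2}$. The degree of $\Phi_e$ is at least $\gamma$. We therefore obtain the first inequality of \eqref{induct} at radius $r/2$, with
\[
N_{r/2}=N_r+C(C_2+C)\epsilon_r,
\]
provided $N_{r/2}\le1$ and $C_2$ is a sufficiently large fixed constant.

To start the induction, use the same argument at $r=\eta_0/2$, with $N_r=0$ and the bound $\tilde z\le C/K+o(1)$ from Lemma \ref{horiz}. Summing the $\epsilon_r$ proves \eqref{induct}.

Finally, take the radius $r\in[4\bar r,8\bar r)$ in \eqref{induct}. Let $|x|,|x'|<\bar r$. Move from $x'$ in steps $h_re$ to the first point $x''$ with $(x-x'')\cdot e\le0$. Then \eqref{induct} bounds $v(x'',y)-v(x',y)$, and \eqref{al3} bounds $v(x,y)-v(x'',y)$. We obtain
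\[
\bar r^\gamma=E(\bar r)\le(C/K+o(1))\bar r^\gamma,
\]
which is false for large $K$.
\end{proof}

We next treat radii smaller than the height of the contact point.

\begin{prop}[Horizontal growth at all scales]\label{allscales}
If $y_0$ and $r$ are less than a small fixed constant, then $\osc(v;B_r(P_0)\cap\bar\HH)\le Cr\omega(r)$.
\end{prop}

\begin{proof}
For $r\ge cy_0$ this follows from Proposition \ref{key}. Suppose $y_0>0$. Let $V=v(y_0X)/(y_0\omega(y_0))$ and $P=(0,1)$. By \eqref{almost}, Proposition \ref{key} and Lemmas \ref{horiz} and \ref{freeze}, there are $g>0$ and a profile $\phi$ with
\[
V\ge0,\quad V(P)=0,\quad|L_0V-g\chi_{\{V>0\}}|\le C,\quad|V-\phi|\le C\quad\text{in }Q_2.
\]
Since $\lambda\le1/2$, it suffices to prove that $d(r)\le Cr^{3/2}$ for small $r$, where $d(r)$ is the uniform distance in $B_r(P)$ from $V$ to the set of profiles. We claim that there are $\sigma,\varepsilon\in(0,1)$ such that
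\begin{equation}\label{improve}
r\le\varepsilon,\quad r^{3/2}\le\delta\le\varepsilon gr^2,\quad d(r)<\delta\quad\Longrightarrow\quad d(\sigma r)<\sigma^{3/2}\delta.
\end{equation}
Granting this, start at $r=\varepsilon$ with $\delta=Br^{3/2}$ and $B$ large, and iterate as long as $\delta\le\varepsilon gr^2$. If this condition fails at a radius $r$, then $g\le Cr^{-1/2}$. The interior Harnack inequality then gives $V\le C(g+1)\rho^2\le C\rho^{3/2}$ in $B_\rho(P)$ for all $\rho\le r$. As $g\phi_2$ vanishes near $P$, the bound on $d$ follows.

To prove \eqref{improve}, consider a sequence satisfying its hypotheses with $\varepsilon\to0$. Then $g\to\infty$. The approximating profile is $o(gr^2)$ at $P$, so it equals $g\phi_h$ with $h\ge1-o(r)$. We may assume $(h-1)/r\to t\in[0,\infty]$. In $B_1=B_1(0)$, put
\[
z=\delta^{-1}(V-g\phi_h)(P+rX),
\]
so that $|z|\le1$. The rescaled operators tend to $\Delta$, and $|z|$ is a subsolution up to an error $Cr^2/\delta\to0$.

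Below the height $h$ we have $V\le\delta=o(gr^2)$, while $L_0V\ge g/2$ on $\{V>0\}$. Comparison with paraboloids shows that $z$ eventually vanishes on each compact subset of $B_1\cap\{y<t\}$. A barrier then gives $|z|\le C(y-t)^++o(1)$ in $B_{3/4}$. If $t\ge\sigma$, this proves the conclusion of \eqref{improve}.

Suppose $t<\sigma$. On compact subsets of $B_1\cap\{y>t\}$, both $V$ and $\phi_h$ are eventually positive. So a subsequence of $z$ converges uniformly in $B_{1/2}$ to a function that is harmonic for $y>t$ and zero for $y\le t$. In $B_\sigma$ the limit equals $k(y-t)^++O(\sigma^2)$, with $|k|\le C$. Replace $h$ by $h-k\delta/(gr)=h+o(r)$. Since
\[
\partial_h\phi_h(y)=-(1+o(1))(y-h)^+
\]
in this range, the replacement removes the term $k(y-t)^+$. Hence $d(\sigma r)\le(C\sigma^2+o(1))\delta$, which proves \eqref{improve} for small $\sigma$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

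\begin{proof}[Proof of Theorem \ref{main}]
Normalize as in \S\ref{sec:sup}. We have $D_x\psi\in C^{\bar\alpha}$, and $\omega(Rt)\le CR^{\bar\alpha}\omega(t)$ for $R\ge1$ and $Rt\le1$. So it suffices to estimate $D_xv$. Note that $Dv=0$ on $\sE\cap\HH$.

Let $P=(x,y)\in Q_{1/2}\cap\HH$ with $v(P)>0$, and let $\rho=\min\{\dist(P,\sE),1\}$. We claim that
\begin{equation}\label{local}
|D_xv(P)|\le C\omega(\rho),\qquad|D_xv(P')-D_xv(P)|\le C\omega(\rho)\Big(\frac{|P-P'|}\rho\Big)^{\bar\alpha}
\end{equation}
for $|P-P'|\le c\rho$. If $\rho$ or $y$ exceeds a fixed constant, this follows from Proposition \ref{prop-schauder} and Theorem \ref{c11}. Otherwise Proposition \ref{allscales}, at a nearest contact point, gives
\[
\osc(v;B_\rho(P)\cap\bar\HH)\le C\rho\,\omega(\rho).
\]
Freeze the coefficients at $(x,0)$, and write $L_0v=g_0+F$ in $B_\rho(P)\cap\bar\HH$. Then $L_0\delta_\xi v=\delta_\xi F$. Rescale by $\rho$, dividing $v$ by $\rho$, and distinguish two situations.

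If $y$ is small compared with $\rho$, then the rescaled $v$ is bounded in $C^{2+\alpha}_s$ on a cylinder of fixed size, by \eqref{schauder}. There $\|F\|_{C^\alpha_s}\le C\rho^{\bar\alpha}$, and we apply \eqref{schauder} to $\delta_\xi v$.

If $y\ge c\rho$, divide the rescaled equation by its vertical coordinate. On a ball of fixed radius it is then uniformly elliptic, with right-hand side at most $C\rho y^{\bar\alpha-1}\le C\rho^{\bar\alpha}$. We apply the interior $C^{1,\bar\alpha}$ estimate.

In both situations the rescaled differences satisfy $\|\delta_\xi v\|_{C^{1,\bar\alpha}}\le C\omega(\rho)$ near the rescaled point $P$, for all $|\xi|\le c$. If $\varphi$ is a mollifier supported in $\{|\xi|<c\}$, then
\[
D_xv=-\int D_x\delta_\xi v\,\varphi(\xi)\,d\xi-\int\delta_\xi v\,D\varphi(\xi)\,d\xi.
\]
This proves \eqref{local}.

Now let $P,P'\in Q_{1/2}\cap\HH$. If $|P-P'|\le c\rho$, use the second inequality in \eqref{local}. Otherwise the values of $\rho$ at both points are at most $C|P-P'|$, and we use the first. This proves the estimate for $y>0$, and $D_xu$ extends to the base by uniform continuity.
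\end{proof}

\section{Sharpness of the modulus}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
For the second family of operators, we use functions of $(x\cdot e,y)$ with $m\cdot e=|m|$. After a linear change of variables and multiplication by a constant, it therefore suffices to treat $n=2$ and
\[
L=L_0+y\,b'\cdot D-c,\qquad m=\mu\ge0,
\]
with constant $b'$ and constant $c\ge0$. We consider $\min\{1-Lv,\,v\}=0$ in a thin strip $\{0\le y<y_*\}$.

\step{Step 1 (A monotone solution)}
Let $\bar v(x)$ be smooth and nondecreasing, equal to $0$ for $x\le0$ and to $\varepsilon$ for $x\ge1$. For small $\varepsilon$ we can arrange $L\bar v\le1$. For large $C$ and small $y_*$, the function
\[
\varepsilon/2-\varepsilon(x-2)^2+C(y-y_*)
\]
is a subsolution of the obstacle problem, lies below $\bar v$, and is positive at $(2,0)$. As in Lemma \ref{freeze}, the supremum $v$ of all subsolutions below $\bar v$ is a continuous solution. By translation invariance it is nondecreasing in $x$. After a translation, $v(x,0)=0$ for $x\le0$ and $v(x,0)>0$ for $x>0$. By Theorem \ref{main}, $v_x$ is continuous and $v_x(0)=0$.

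Suppose, for a contradiction, that $v_x=o(\omega(|X|))$.

\step{Step 2 (The coincidence set lies in a thin cusp)}
Fix $\delta>0$. For small $r$, let $v_r=v(rX)/r$ and $A_r=\delta\omega(r)$. The errors in \eqref{almost} are now $O(r)$, with $g_0=1$. By Lemmas \ref{horiz} and \ref{freeze}, $v_r$ is within $A_r$ of a profile in $Q_3$. Since $v_r(0)=0$, we get $v_r-y/\beta\le CA_r$ there.

Let $\eta=1/C_1$. Because $v_r(1,0)>0$, Lemma \ref{thick}(a) shows that $v_r-y/\beta\ge-CA_r$ at some point of $Q_3$ of height $\eta$. By the convexity of the profile, this lower bound holds throughout $Q_3$, with a larger $C$. Lemma \ref{thick}(b) then gives
\[
v_r>0\quad\text{for }|x|\le2,\ h<y\le2,\qquad\text{where }\fa(h)=CA_r.
\]
In particular $v(0,y)>0$ for small $y>0$. By monotonicity, $v$ has no zeros near the origin with $x>0$. Since $\delta$ is arbitrary, we conclude the following. For every $K_1>0$, however small, the zeros of $v$ near the origin lie in $\{\pi-\theta\le\tau(\rho)/2\}\cup\{0\}$, with $\tau$ as in \eqref{tau}.

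\step{Step 3 (A lower barrier)}
We find a function $\Psi$ near the origin with $L\Psi\ge0$ off $\mathcal K$, with $\Psi\le0$ on $\partial\mathcal K$, and with $\Psi(x,0)\ge c\,\omega(x)$ for $x>0$.

If $\beta\ge1$, take $\Psi=\Psi_-$ from \eqref{Psi}, with $K=0$. The lower-order terms of $L$ contribute $O(A(1+I))$, which \eqref{LPsi} absorbs. If $\beta>1$, then $I(\tau)\ge cK_1^{1-\beta}\ell$. If $\beta=1$, then $I(\tau)=\ell_0+\log(1/K_1)+O(1)$. By \eqref{chi} and \eqref{chi1}, $\Psi\le0$ on $\partial\mathcal K$ when $K_1$ is small.

If $\beta<1$, take $\Psi=\Phi^\gamma+\Phi^\lambda+Cy$, with $\Phi^\gamma,\Phi^\lambda$ from \eqref{Phi} and
\[
\gamma<\lambda<\min\{\gamma+\gamma(1-\beta),\,1-\beta\}.
\]
The term $Cy$ absorbs the lower-order terms of $L$, which are bounded. On $\partial\mathcal K$ we have $\tau\le C\rho^\gamma$, so \eqref{PL} gives
\[
\Phi^\gamma+Cy\le C\rho^\gamma\tau^{1-\beta}+C\rho=o(\rho^\lambda).
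\]
On the same set $\Phi^\lambda\le-c\rho^\lambda$, by \eqref{Phi-slit}. Hence $\Psi\le0$ there.

\step{Step 4 (Comparison)}
Where $v>0$, the function $v_x\ge0$ solves $Lv_x=0$, and it does not vanish identically near the positive $x$-axis. By the strong maximum principle, and by Lemma \ref{harnack}(a) at the base, it is positive in $\{\pi-\theta>\tau(\rho)/2\}$ for small $\rho>0$. So it has a positive lower bound on the arc $\{\rho=\rho_0\}\setminus\mathcal K$, for a small $\rho_0$. The maximum principle gives $v_x\ge c\Psi$ in $\{\rho<\rho_0\}\setminus\mathcal K$. Thus $v_x(x,0)\ge c\,\omega(x)$ for small $x>0$, which is the desired contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli, \emph{Optimal regularity of lower dimensional obstacle problems}, Zap. Nauchn. Sem. POMI \textbf{310} (2004), 49--66.

\bibitem{Caf} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

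\bibitem{CRS} L. A. Caffarelli, X. Ros-Oton, and J. Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. \textbf{208} (2017), 1155--1211.

\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DF} P. Daskalopoulos and P. M. N. Feehan, \emph{$C^{1,1}$ regularity for degenerate elliptic obstacle problems}, J. Differential Equations \textbf{260} (2016), 5043--5074.

\bibitem{DH} P. Daskalopoulos and R. Hamilton, \emph{Regularity of the free boundary for the porous medium equation}, J. Amer. Math. Soc. \textbf{11} (1998), 899--965.

\bibitem{DS} D. De Silva and O. Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations \textbf{269} (2020), 2419--2429.

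\bibitem{DRSV} S. Dipierro, X. Ros-Oton, J. Serra, and E. Valdinoci, \emph{Non-symmetric stable operators: regularity theory and integration by parts}, Adv. Math. \textbf{401} (2022), 108321.

\bibitem{FP} P. M. N. Feehan and C. A. Pop, \emph{Schauder a priori estimates and regularity of solutions to boundary-degenerate elliptic linear second-order partial differential equations}, J. Differential Equations \textbf{256} (2014), 895--956; arXiv:1210.6727.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{The obstacle problem for the fractional Laplacian with critical drift}, Math. Ann. \textbf{371} (2018), 1683--1735.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, second ed., Springer, 1983.

\bibitem{JKO} J. Jeon, T. Kim, and J. Oh, \emph{Interior smoothness and zero-variance geometry for finite-maturity Heston American puts}, arXiv:2610.20000.

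\bibitem{KJO} T. Kim, J. Jeon, and J. Oh, \emph{Sharp asymptotics for a free boundary touching a degenerate boundary: the perpetual Heston put}, arXiv:2610.29253.

\bibitem{SY} H. Shahgholian and K. Yeressian, \emph{The obstacle problem with singular coefficients near Dirichlet data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 293--334.

\end{thebibliography}

\end{document}
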